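\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Opt}{\mathrm{OptGeo}}
\newcommand{\restr}{\mathrm{restr}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}

\begin{document}

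\title[A short proof for optimal maps under $\MCP$]{A short proof of the existence of optimal maps in essentially non-branching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti and Mondino proved that, in an essentially non-branching $\MCP(K,N)$ space, the optimal dynamical plan starting from an absolutely continuous measure is unique, is given by a map, and satisfies entropy and density bounds. We give a short proof of their full statement. The main observation is that measure contraction passes from points to Kantorovich potentials without any non-branching assumption. Essential non-branching is then needed only once.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_0,\mu_1$ be probability measures with finite second moment on a metric space $(X,\sfd)$. The quadratic optimal transport problem is
\begin{equation}\label{E:kant}
\min_{\pi\in\Pi(\mu_0,\mu_1)}\int_{X\times X}\sfd^2(x,y)\,d\pi(x,y),
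\end{equation}
where $\Pi(\mu_0,\mu_1)$ is the set of probability measures on $X\times X$ with marginals $\mu_0$ and $\mu_1$. One would like to know when the minimiser is unique and does not split mass, so that it equals $(Id,T)_\sharp\mu_0$ for some map $T$. Since atoms may have to be split, one assumes that $\mu_0$ is absolutely continuous with respect to a reference measure $\mm$. The answer then depends on the geometry of $(X,\sfd,\mm)$.

The answer is positive in Euclidean spaces (Brenier \cite{Brenier}), on Riemannian manifolds (McCann \cite{McCann}), in the Heisenberg group (Ambrosio and Rigot \cite{AR}) and in Alexandrov spaces (Bertrand \cite{Bertrand}). Under synthetic lower Ricci curvature bounds, the results closest to this note are those of
\begin{itemize}
\item[-] Gigli \cite{Gigli}, for non-branching $\CD(K,N)$ spaces;
\item[-] Cavalletti and Huesmann \cite{CH}, for non-branching spaces with a weak form of the measure contraction property;
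\item[-] Rajala and Sturm \cite{RS}, who introduced essential non-branching and treated two absolutely continuous marginals in strong $\CD(K,\infty)$ spaces;
\item[-] Gigli, Rajala and Sturm \cite{GRS}, for $\RCD^*(K,N)$ spaces;
\item[-] Cavalletti and Mondino \cite{CM}, for essentially non-branching $\MCP(K,N)$ spaces;
\item[-] Kell \cite{Kell}, for essentially non-branching spaces with a contraction property of the type used in \cite{CH}.
\end{itemize}
By an example of Ketterer and Rajala \cite{KR}, $\MCP(K,N)$ alone is not sufficient. Our purpose is to give a short proof of the main theorem of \cite{CM}. The notation and the standing assumptions are in Section~\ref{S:prel}.

\begin{theorem}[Cavalletti--Mondino]\label{T:main}
Let $K\in\R$ and $N\in[1,\infty)$, and let $(X,\sfd,\mm)$ be an essentially non-branching $\MCP(K,N)$ space. Take $\mu_0,\mu_1\in\P_2(X)$ with $\mu_0=\rho_0\mm$. Then $\Opt(\mu_0,\mu_1)$ has exactly one element $\nu$, and $\nu=S_\sharp\mu_0$ for a Borel map $S$ with values in $\Geo(X)$. For every $t\in[0,1)$ the measure $(\ee_t)_\sharp\nu$ has a density $\rho_t$ with respect to $\mm$, and
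\begin{equation}\label{E:entropy}
\int\rho_t^{1-1/N}\,d\mm\geq\int\tau_{K,N}^{(1-t)}\big(\sfd(x,\ee_1(S(x)))\big)\,\rho_0(x)^{1-1/N}\,d\mm(x).
\end{equation}
If moreover $\rho_0\in L^\infty(\mm)$ and $D=\diam(\supp\mu_0\cup\supp\mu_1)$ is finite, then, with $K^-=\max\{-K,0\}$,
\begin{equation}\label{E:Linfty}
\|\rho_t\|_{L^\infty(\mm)}\leq(1-t)^{-N}e^{Dt\sqrt{(N-1)K^-}}\,\|\rho_0\|_{L^\infty(\mm)}.
\end{equation}
\end{theorem}

The proof in \cite{CM} first constructs Wasserstein geodesics with bounded densities towards a Dirac mass, using Rajala's variational method \cite{R2012,R2013} and a discretisation of time. It then proves uniqueness for finitely supported targets and approximates a general target. The uniqueness argument is run a second time, and a further approximation gives \eqref{E:entropy}. Kell \cite{Kell} works with volumes of sets instead of densities. He too treats finitely supported targets first, and he has to construct absolutely continuous interpolants that charge almost every intermediate point. In both proofs, the estimate for a general target relies on essential non-branching.

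Here we remove that dependence. As in \cite[Proposition 4.3]{CH}, we restrict a Kantorovich potential to finitely many points $y_1,\dots,y_n$ and send each $x$ to a best point among them. If ties are resolved in favour of the least index, then geodesics with different targets never meet at a common intermediate time, \emph{even in a branching space}. The contraction inequalities for the single targets can therefore be added (Proposition~\ref{P:contraction}). After that, one branching argument gives uniqueness (Theorem~\ref{T:unique}), and all the estimates follow from one inequality between measures, \eqref{E:push}. We need no variational construction of geodesics, no uniqueness theorem for discrete targets, no limits of Wasserstein geodesics and no measurable selection. From optimal transport we quote only the textbook facts (F1)--(F3) below.

The other ingredients have known sources. Ordering the sites to resolve ties is a standard device for Voronoi diagrams \cite{Klein}. Corollary~\ref{C:plan} is an instance of Strassen's theorem \cite{Strassen}, and we include its short proof. The idea that two transports leaving the same set must overlap is due to Gigli \cite{Gigli}, and we use it in the form given in \cite{CH}. Producing branching geodesics by gluing comes from \cite{RS}. The formulation of Theorem~\ref{T:unique}, and the last step of its proof, are modelled on \cite{GRS}.

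\section{Preliminaries}\label{S:prel}

As in \cite{CM}, the space $(X,\sfd)$ is proper and geodesic, and $\mm$ is a Borel measure, finite on bounded sets, with $\supp\mm=X$. We write $\P_2(X)$ for the Borel probability measures with finite second moment. If $A$ is compact, its closed $\ve$-neighbourhood $A^\ve$ satisfies $\mm(A^\ve)\to\mm(A)$ as $\ve\to0$.

Let $\Geo(X)$ be the space of constant speed minimising geodesics $\gamma:[0,1]\to X$ with the uniform distance, and let $\ee_t(\gamma)=\gamma_t$. By the Arzel\`a--Ascoli theorem, the geodesics with both endpoints in a given compact set form a compact set. In particular $\Geo(X)$ is $\sigma$-compact. As usual, the set $\Opt(\mu_0,\mu_1)$ of \emph{optimal dynamical plans} consists of the probability measures $\nu$ on $\Geo(X)$ for which $(\ee_0,\ee_1)_\sharp\nu$ is a minimiser in \eqref{E:kant}.

\begin{definition}
A set of geodesics is \emph{non-branching} if any two of its elements that agree on $[0,t]$, for some $t\in(0,1)$, are equal. The space is \emph{essentially non-branching} if every optimal dynamical plan between two absolutely continuous measures gives full mass to some non-branching Borel set.
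\end{definition}

By a \emph{potential} we mean a lower semicontinuous function $\psi:X\to\R\cup\{+\infty\}$ that is not identically $+\infty$. We set
\begin{align*}
\Gamma_\psi(x)&=\{y\in X: y\text{ minimises }\sfd^2(x,\cdot)+\psi\},\\
G_\psi&=\{\gamma\in\Geo(X):\gamma_1\in\Gamma_\psi(\gamma_0)\},\\
G_\psi(A,Y)&=\{\gamma\in G_\psi:\gamma_0\in A,\ \gamma_1\in Y\}.
\end{align*}
The set $\Gamma_\psi=\{(x,y):y\in\Gamma_\psi(x)\}$ is closed. Hence $G_\psi$ is closed, and $G_\psi(A,Y)$ is compact when $A$ and $Y$ are. We use the following standard facts, for $\mu_0,\mu_1\in\P_2(X)$.
\begin{itemize}
\item[(F1)] \emph{Duality} \cite[Theorems 4.1 and 5.10]{Vil}. Problem \eqref{E:kant} has a minimiser, and there is a potential $\psi$ such that every minimiser is concentrated on $\Gamma_\psi$. Conversely, every set $\Gamma_\psi$ is $\sfd^2$-cyclically monotone, so any $\pi\in\Pi(\mu_0,\mu_1)$ concentrated on such a set is a minimiser.
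\item[(F2)] \emph{Restriction.} For $r\in(0,1)$ let $(\restr_0^r\gamma)_u=\gamma_{ru}$. The image of an optimal dynamical plan under $\restr_0^r$ is an optimal dynamical plan, by the triangle inequality for the Wasserstein distance.
\item[(F3)] \emph{Gluing} \cite[Chapter 1]{Vil}. If finitely many probability measures $\sigma^i$ on $\Geo(X)$ have a common marginal $(\ee_{t_i})_\sharp\sigma^i$, then there are random geodesics $\eta^i$ with laws $\sigma^i$ such that the points $\eta^i_{t_i}$ coincide almost surely.
\end{itemize}
Finally, for $t\in(0,1)$ the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{E:triangle}
\sfd^2(x,y)\leq\frac{\sfd^2(x,z)}{t}+\frac{\sfd^2(z,y)}{1-t},
\end{equation}
with equality if and only if $\sfd(x,z)=t\,\sfd(x,y)$ and $\sfd(z,y)=(1-t)\,\sfd(x,y)$.

\subsection{Curvature conditions}

Let $\lambda\in(0,1]$ and $\theta\geq0$. The coefficient $\tau_{K,N}^{(\lambda)}(\theta)$ equals $\lambda$ if $K\theta^2=0$, or if $K<0$ and $N=1$. It equals $+\infty$ if $K\theta^2$ is positive and at least $(N-1)\pi^2$. In the remaining cases
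\[
\tau_{K,N}^{(\lambda)}(\theta)=\lambda^{1/N}\Big(\frac{\mathfrak s(\lambda a)}{\mathfrak s(a)}\Big)^{1-1/N},\qquad a=\theta\sqrt{|K|/(N-1)},
\]
where $\mathfrak s=\sin$ for $K>0$ and $\mathfrak s=\sinh$ for $K<0$. We abbreviate $\tau_t=\tau_{K,N}^{(1-t)}$. This function of $\theta$ is lower semicontinuous, and
\begin{equation}\label{E:kappa}
\tau_t(\theta)^N\geq\kappa_t(D):=(1-t)^Ne^{-Dt\sqrt{(N-1)K^-}}\qquad\text{for }\theta\leq D.
\end{equation}
Indeed $\sin(\lambda a)\geq\lambda\sin a$ for $a\in[0,\pi]$, and $\sinh(\lambda a)\geq\lambda e^{-(1-\lambda)a}\sinh a$ by concavity of $a\mapsto1-e^{-2a}$. When $N=1$, the power $\rho^{1-1/N}$ stands for the indicator function of $\{\rho>0\}$.

We adopt the definition of the measure contraction property used in \cite{CM}. Ohta's version is discussed in the Appendix.

\begin{definition}\label{D:MCP}
The space satisfies $\MCP(K,N)$ if, for every $o\in X$ and every probability measure $\mu_0=\rho_0\mm$ with bounded support, some $\nu\in\Opt(\mu_0,\delta_o)$ satisfies
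\begin{equation}\label{E:MCP}
\int\rho_t^{1-1/N}\,d\mm\geq\int\tau_t(\sfd(x,o))\,\rho_0(x)^{1-1/N}\,d\mm(x)\qquad\text{for all }t\in[0,1).
\end{equation}
Here $\rho_t\mm$ is the absolutely continuous part of $(\ee_t)_\sharp\nu$.
\end{definition}

We need only one consequence of this. Put $A_{t,o}=\{\gamma_t:\gamma\in\Geo(X),\ \gamma_0\in A,\ \gamma_1=o\}$. Then for every $\sigma$-compact set $A$, every $o\in X$ and every $t\in(0,1)$,
\begin{equation}\label{E:sets}
\mm(A_{t,o})\geq\int_A\tau_t(\sfd(x,o))^N\,d\mm(x).
\end{equation}
To see this, we may assume that $A$ is compact and $\mm(A)>0$. Let $w=\min\{\tau_t(\sfd(\cdot,o))^N,k\}\mathbf 1_A$ and $I=\int w\,d\mm$, and take $\rho_0=w/I$. The right side of \eqref{E:MCP} is at least $I^{1/N}$. By H\"older's inequality, the left side is at most $\mm(A_{t,o})^{1/N}$. Now let $k\to\infty$.

\section{Good geodesics along a potential}

No non-branching assumption is made in this section. We begin with the familiar fact that the set of best targets can only shrink along a geodesic of $G_\psi$. If $\gamma,\eta$ are geodesics with $\eta_0=\gamma_t$, let $\gamma*_t\eta$ be the curve equal to $\gamma_u$ for $u\leq t$ and to $\eta_{(u-t)/(1-t)}$ for $u\geq t$.

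\begin{lemma}\label{L:shrink}
Let $\psi$ be a potential, $\gamma\in G_\psi$ and $t\in(0,1)$. Then
\begin{equation}\label{E:shrink}
\gamma_1\in\Gamma_{(1-t)\psi}(\gamma_t)\subset\Gamma_\psi(\gamma_0).
\end{equation}
Moreover $\gamma*_t\eta\in G_\psi$ for every $\eta\in G_{(1-t)\psi}$ with $\eta_0=\gamma_t$.
\end{lemma}

\begin{proof}
Put $x=\gamma_0$ and $z=\gamma_t$. By \eqref{E:triangle}, for every $y\in X$,
\[
\sfd^2(x,\gamma_1)+\psi(\gamma_1)\leq\sfd^2(x,y)+\psi(y)\leq\frac{\sfd^2(x,z)}{t}+\frac{\sfd^2(z,y)+(1-t)\psi(y)}{1-t}.
\]
Both inequalities are equalities at $y=\gamma_1$. So $\gamma_1$ minimises the last expression, and both are equalities at every other minimiser too. This proves \eqref{E:shrink}. For $y=\eta_1$, the equality case of \eqref{E:triangle} shows that $\gamma*_t\eta$ is a $\sfd(x,y)$-Lipschitz curve from $x$ to $y$. It is therefore a geodesic, and it belongs to $G_\psi$ by \eqref{E:shrink}.
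\end{proof}

We call a pair $(A,Y)$ of compact sets \emph{admissible} for $\psi$ if $\Gamma_\psi(x)\cap Y\neq\emptyset$ for every $x\in A$.

\begin{proposition}\label{P:contraction}
Assume $\MCP(K,N)$. Let $(A,Y)$ be admissible for a potential $\psi$, let $t\in(0,1)$, and let $w:A\to[0,\infty]$ be a Borel function such that
\[
w(x)\leq\tau_t(\sfd(x,y))^N\qquad\text{for all }x\in A,\ y\in\Gamma_\psi(x)\cap Y.
\]
Then the compact set $H=\ee_t(G_\psi(A,Y))$ satisfies $\mm(H)\geq\int_Aw\,d\mm$.
\end{proposition}

\begin{proof}
We may assume $A\neq\emptyset$. Choose a sequence $(y_j)$ in $Y\cap\{\psi<\infty\}$, with repetitions allowed, such that the points $(y_j,\psi(y_j))$ are dense in the graph of $\psi$ over this set. By admissibility,
\begin{equation}\label{E:dense}
\inf_j\big(\sfd^2(x,y_j)+\psi(y_j)\big)=\min_{y\in X}\big(\sfd^2(x,y)+\psi(y)\big)\qquad\text{for }x\in A.
\end{equation}

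{\bf Step 1.} Finitely many targets.\\
Fix $n$, and let $\psi_n$ be the potential equal to $\psi$ on $\{y_1,\dots,y_n\}$ and to $+\infty$ elsewhere. For $j\leq n$ put
\[
A_j=\{x\in A: j\text{ is the least index with }y_j\in\Gamma_{\psi_n}(x)\}.
\]
These sets partition $A$. They are $\sigma$-compact, being defined by finitely many strict or weak inequalities between continuous functions. Define $R_n:A\to Y$ by $R_n=y_j$ on $A_j$.

Let $\gamma$ be a geodesic from a point of $A_j$ to $y_j$. By \eqref{E:shrink},
\[
y_j\in\Gamma_{(1-t)\psi_n}(\gamma_t)\subset\Gamma_{\psi_n}(\gamma_0).
\]
Hence $j$ is also the least index with $y_j\in\Gamma_{(1-t)\psi_n}(\gamma_t)$, so the point $\gamma_t$ determines $j$. In other words, the sets $(A_j)_{t,y_j}$ are pairwise disjoint. Calling their union $H_n$ and adding the inequalities \eqref{E:sets}, we get
\begin{equation}\label{E:finite}
\mm(H_n)\geq\int_A\tau_t\big(\sfd(x,R_n(x))\big)^N\,d\mm(x).
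\end{equation}

{\bf Step 2.} Passage to the limit.\\
Suppose that $n_k\to\infty$, that $x_k\to x$ in $A$ and that $R_{n_k}(x_k)\to y$. For $j\leq n_k$ we have
\[
\sfd^2(x_k,R_{n_k}(x_k))+\psi(R_{n_k}(x_k))\leq\sfd^2(x_k,y_j)+\psi(y_j).
\]
The lower semicontinuity of $\psi$ and \eqref{E:dense} then give $y\in\Gamma_\psi(x)\cap Y$.

This has two consequences. First, the geodesics from $A$ to $Y$ form a compact set, so for each $\ve>0$ we have $H_n\subset H^\ve$ for all large $n$. Second, $Y$ is compact and $\tau_t$ is lower semicontinuous, so $\liminf_n\tau_t(\sfd(x,R_n(x)))^N\geq w(x)$ for every $x\in A$. Fatou's lemma in \eqref{E:finite} yields $\mm(H^\ve)\geq\int_Aw\,d\mm$, and we let $\ve\to0$.
\end{proof}

Applied to the compact subsets of $A$, Proposition~\ref{P:contraction} is the hypothesis of the marriage theorem for measures \cite{Strassen}. It therefore produces a plan.

\begin{corollary}\label{C:plan}
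In the setting of Proposition~\ref{P:contraction}, suppose that $w$ is bounded. Then there is a finite measure $\nu$ on $G=G_\psi(A,Y)$ with
\[
(\ee_0)_\sharp\nu=w\,\mm\llcorner_A,\qquad(\ee_t)_\sharp\nu\leq\mm.
\]
\end{corollary}

\begin{proof}
For $F\in C(G)$ define
\[
p(F)=\inf\Big\{\int_Hf\,d\mm-\int_Auw\,d\mm\Big\},
\]
where the infimum is over $u\in C(A)$ and $0\leq f\in C(H)$ such that $F\leq f\circ\ee_t-u\circ\ee_0$ on $G$. Taking $u$ constant shows that $p(F)<\infty$.

Suppose that $u\circ\ee_0\leq f\circ\ee_t$ on $G$. Proposition~\ref{P:contraction}, for the pair $(\{u\geq a\},Y)$, gives $\int_{\{u\geq a\}}w\,d\mm\leq\mm(\{f\geq a\})$. Integrating over $a>0$, we find $\int_Auw\,d\mm\leq\int_Hf\,d\mm$. Hence $p(0)=0$ and $p(F)\geq-p(-F)>-\infty$, so $p$ is a real-valued sublinear functional.

By the Hahn--Banach theorem there is a linear functional $L\leq p$ on $C(G)$. Since $p(F)\leq0$ for $F\leq0$, the functional $L$ is positive, so it is integration against a finite measure $\nu$. The inequalities $L(\pm u\circ\ee_0)\leq\pm\int_Auw\,d\mm$ and $L(f\circ\ee_t)\leq\int_Hf\,d\mm$, for $f\geq0$, are the two claims.
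\end{proof}

\section{Main result}

The next proof contains our only use of essential non-branching.

\begin{theorem}\label{T:unique}
Let $(X,\sfd,\mm)$ be an essentially non-branching $\MCP(K,N)$ space and let $\psi$ be a potential. Then for $\mm$-a.e.\ $x$ at most one geodesic of $G_\psi$ starts at $x$.
\end{theorem}

\begin{proof}
We first prove the following claim: \emph{if $(A,Y_1)$ and $(A,Y_2)$ are admissible for $\psi$ and $Y_1\cap Y_2=\emptyset$, then $\mm(A)=0$.} Suppose that $\mm(A)>0$, and let $D=\diam(A\cup Y_1\cup Y_2)$. Since $\kappa_t(D)\to1$ as $t\to0$, we can fix $0<t<r<1$ such that, with $\kappa=\kappa_t(D)$,
\begin{equation}\label{E:times}
\mm(A^{tD})<2\kappa\,\mm(A),\qquad2(1-r)D<\dist(Y_1,Y_2).
\end{equation}

{\bf Step 1.} A common initial piece.\\
The sets $H_i=\ee_t(G_\psi(A,Y_i))$ lie in $A^{tD}$. By Proposition~\ref{P:contraction} and \eqref{E:kappa}, $\mm(H_2)\geq\kappa\,\mm(A)$, and therefore
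\[
\mm(H_1\setminus H_2)\leq\mm(A^{tD})-\mm(H_2)<\kappa\,\mm(A).
\]
Corollary~\ref{C:plan} with $w=\kappa$ gives a measure on $G_\psi(A,Y_1)$ of total mass $\kappa\,\mm(A)$ whose marginal at time $t$ is at most $\mm$. This measure must then give positive mass to $\{\gamma:\gamma_t\in H_2\}$. Let $\sigma^0$ be its normalised restriction to that set. Then $(\ee_0)_\sharp\sigma^0\ll\mm$. Also $\alpha=(\ee_t)_\sharp\sigma^0$ has bounded density and is concentrated on the compact set $Z=H_1\cap H_2$.
\medskip

{\bf Step 2.} Two continuations.\\
By \eqref{E:shrink}, both $(Z,Y_1)$ and $(Z,Y_2)$ are admissible for $(1-t)\psi$. Apply Corollary~\ref{C:plan} to each pair at the time $s=(r-t)/(1-t)$. For $w$ take a small positive multiple of the density of $\alpha$, as \eqref{E:kappa} allows. After normalising, we obtain probability measures $\sigma^i$ on $G_{(1-t)\psi}(Z,Y_i)$ with
\[
(\ee_0)_\sharp\sigma^i=\alpha,\qquad(\ee_s)_\sharp\sigma^i\ll\mm,\qquad i=1,2.
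\]

By (F3) there are random geodesics $\gamma,\eta^1,\eta^2$ with laws $\sigma^0,\sigma^1,\sigma^2$ such that $\gamma_t=\eta^1_0=\eta^2_0$ almost surely. By Lemma~\ref{L:shrink}, $\xi^i=\gamma*_t\eta^i$ belongs to $G_\psi(A,Y_i)$. Let $\bar\nu$ be the average of the laws of $\restr_0^r\xi^1$ and $\restr_0^r\xi^2$. By (F1) and (F2), $\bar\nu$ is an optimal dynamical plan. Its endpoint marginals are $(\ee_0)_\sharp\sigma^0$ and $\frac12(\ee_s)_\sharp(\sigma^1+\sigma^2)$, and both are absolutely continuous.

Hence $\bar\nu$ gives full mass to a non-branching Borel set. Almost surely this set contains both $\restr_0^r\xi^1$ and $\restr_0^r\xi^2$. These geodesics agree on $[0,t/r]$, so $\xi^1_r=\xi^2_r$. But $\xi^i_r$ is within distance $(1-r)D$ of $Y_i$, which contradicts \eqref{E:times}. The claim is proved.
\medskip

{\bf Step 3.} From endpoints to geodesics.\\
For disjoint closed balls $Y_1,Y_2$, the set of $x$ such that $\Gamma_\psi(x)$ meets both balls is closed. By the claim its compact subsets are null, so it is null. Countably many such pairs of balls separate the points of $X$. Thus, for every potential $\psi$, the set $\Gamma_\psi(x)$ has at most one point for $\mm$-a.e.\ $x$.

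Now fix $o$ with $\psi(o)<\infty$. For $k\in\N$ and rational $q\in(0,1)$ let
\[
\chi_{k,q}(z)=q\min_{\sfd(o,y)\leq k}\Big(\frac{\sfd^2(z,y)}{1-q}+\psi(y)\Big).
\]
This function is finite and locally Lipschitz, so it is a potential. If $\gamma\in G_\psi$ and $\sfd(o,\gamma_1)\leq k$, then \eqref{E:triangle} gives
\[
\sfd^2(\gamma_0,z)+\chi_{k,q}(z)\geq q\big(\sfd^2(\gamma_0,\gamma_1)+\psi(\gamma_1)\big)\qquad\text{for all }z,
\]
with equality at $z=\gamma_q$. Thus $\gamma_q\in\Gamma_{\chi_{k,q}}(\gamma_0)$. For $x$ outside a single null set, each of the countably many sets $\Gamma_{\chi_{k,q}}(x)$ has at most one point. Two geodesics of $G_\psi$ starting at such an $x$ agree at all rational times in $(0,1)$, and so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\psi$ be the potential given by (F1).
\medskip

{\bf Step 1.} Existence and uniqueness.\\
By Theorem~\ref{T:unique}, we can remove an $\mm$-null Borel set from the $\sigma$-compact set $\ee_0(G_\psi)$ so that each point $x$ of the remaining set $E$ is the initial point of exactly one geodesic $S(x)\in G_\psi$. The map $S$ is Borel, because $S^{-1}(C)=E\cap\ee_0(C\cap G_\psi)$ and $\ee_0(C\cap G_\psi)$ is $\sigma$-compact for closed $C$. Put $T_t=\ee_t\circ S$. Since $X$ is geodesic, $\Gamma_\psi(x)=\{T_1(x)\}$ for $x\in E$.

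Minimisers of \eqref{E:kant} exist and are concentrated on $\Gamma_\psi$. As $\mu_0\ll\mm$, it follows that $\mu_0(E)=1$ and that $(Id,T_1)_\sharp\mu_0$ is the only minimiser. In particular $S_\sharp\mu_0\in\Opt(\mu_0,\mu_1)$. Any $\nu\in\Opt(\mu_0,\mu_1)$ is concentrated on $G_\psi\cap\ee_0^{-1}(E)$, where $\gamma=S(\gamma_0)$. Hence $\nu=S_\sharp\mu_0$.
\medskip

{\bf Step 2.} Absolute continuity and the density bound.\\
Fix $t\in(0,1)$, and put $\mu_t=(T_t)_\sharp\mu_0$ and $h(x)=\tau_t(\sfd(x,T_1(x)))$. We claim that
\begin{equation}\label{E:push}
(T_t)_\sharp\big(h^N\,\mm\llcorner_E\big)\leq\mm.
\end{equation}
Let $B$ be a Borel set, $Y$ a closed ball, and $A$ a compact subset of $T_t^{-1}(B)\cap T_1^{-1}(Y)$. Then $(A,Y)$ is admissible and $\ee_t(G_\psi(A,Y))=T_t(A)\subset B$. Proposition~\ref{P:contraction} gives $\int_Ah^N\,d\mm\leq\mm(B)$. Taking the supremum over $A$ and $Y$ proves \eqref{E:push}, by inner regularity.

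Since $h>0$, we have $\mu_0\ll h^N\mm\llcorner_E$, and \eqref{E:push} gives $\mu_t=\rho_t\mm\ll\mm$. Under the assumptions of \eqref{E:Linfty}, we have $h^N\geq\kappa_t(D)$ at $\mu_0$-a.e.\ point. Therefore
\[
\mu_0\leq\kappa_t(D)^{-1}\|\rho_0\|_{L^\infty(\mm)}\,h^N\,\mm\llcorner_E,
\]
and pushing forward by $T_t$ gives \eqref{E:Linfty}.
\medskip

{\bf Step 3.} The entropy inequality.\\
The function $g=\rho_t\circ T_t$ is positive and finite $\mm$-a.e.\ on $E_0=E\cap\{\rho_0>0\}$. From \eqref{E:push} and from $(T_t)_\sharp\mu_0=\rho_t\mm$ we get, respectively,
\[
\int_{E_0}h^Ng^{1-1/N}\,d\mm\leq\int\rho_t^{1-1/N}\,d\mm,\qquad
\int_{E_0}\rho_0\,g^{-1/N}\,d\mm=\int\rho_t^{1-1/N}\,d\mm.
\]
H\"older's inequality now gives \eqref{E:entropy}:
\[
\int_{E_0}h\,\rho_0^{1-1/N}\,d\mm
=\int_{E_0}\big(h^Ng^{1-1/N}\big)^{1/N}\big(\rho_0\,g^{-1/N}\big)^{1-1/N}\,d\mm
\leq\int\rho_t^{1-1/N}\,d\mm.
\]

It remains to consider $t=0$. By \eqref{E:push} and the local finiteness of $\mm$, the coefficient $\tau_{1/2}(\sfd(x,T_1(x)))$ is finite for $\mm$-a.e.\ $x\in E$. For these $x$ we have $\tau_0(\sfd(x,T_1(x)))=1$. So \eqref{E:entropy} and \eqref{E:Linfty} are equalities at $t=0$.
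\end{proof}

\section*{Appendix}

The curvature assumption entered only through \eqref{E:sets}, so the proof applies to other formulations of measure contraction. Ohta's definition \cite{Ohta}, in the form recalled in \cite[Appendix]{CM}, requires the following. For each $o\in X$ and each Borel set $A$ with $0<\mm(A)<\infty$, some $\nu\in\Opt(\mm\llcorner_A/\mm(A),\delta_o)$ satisfies
\[
(\ee_t)_\sharp\big(\tau_t(\sfd(\gamma_0,\gamma_1))^N\,\mm(A)\,\nu\big)\leq\mm.
\]
For compact $A$, evaluating both sides on $A_{t,o}$ gives \eqref{E:sets}. Hence Theorem~\ref{T:main} holds under this definition as well, as was observed in \cite{CM}.

The qualitative part of the theorem needs still less. Suppose that each compact set $C$ has a function $f_C:(0,1)\to(0,\infty)$ with $\limsup_{t\to0}f_C(t)>1/2$ such that $\mm(A_{t,o})\geq f_C(t)\,\mm(A)$ for all compact $A\subset C$ and all $o\in C$. In the arguments above, replace $\tau_t^N$ and $\kappa_t(D)$ by $f_C(t)$, where $C$ contains the compact sets under consideration. In an essentially non-branching space they then show that the optimal dynamical plan is unique, is given by a map, and has absolutely continuous marginals for $t<1$. This recovers Kell's extension \cite{Kell} of these three assertions, for the quadratic cost on proper spaces.

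\begin{thebibliography}{99}

\bibitem{AR} L.~Ambrosio and S.~Rigot, \emph{Optimal mass transportation in the Heisenberg group}, J. Funct. Anal. \textbf{208} (2004), 261--301.

\bibitem{Bertrand} J.~Bertrand, \emph{Existence and uniqueness of optimal maps on Alexandrov spaces}, Adv. Math. \textbf{219} (2008), 838--851.

\bibitem{Brenier} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{CH} F.~Cavalletti and M.~Huesmann, \emph{Existence and uniqueness of optimal transport maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 1367--1377.

\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{Optimal maps in essentially non-branching spaces}, Commun. Contemp. Math. \textbf{19} (2017), 1750007; arXiv:1609.00782.

\bibitem{Gigli} N.~Gigli, \emph{Optimal maps in non branching spaces with Ricci curvature bounded from below}, Geom. Funct. Anal. \textbf{22} (2012), 990--999.

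\bibitem{GRS} N.~Gigli, T.~Rajala and K.-T.~Sturm, \emph{Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below}, J. Geom. Anal. \textbf{26} (2016), 2914--2929.

\bibitem{Kell} M.~Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. \textbf{320} (2017), 520--573; arXiv:1704.05422.

\bibitem{KR} C.~Ketterer and T.~Rajala, \emph{Failure of topological rigidity results for the measure contraction property}, Potential Anal. \textbf{42} (2015), 645--655.

\bibitem{Klein} R.~Klein, \emph{Concrete and abstract Voronoi diagrams}, Lecture Notes in Computer Science 400, Springer, 1989.

\bibitem{McCann} R.~J.~McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. \textbf{11} (2001), 589--608.

\bibitem{Ohta} S.-I.~Ohta, \emph{On the measure contraction property of metric measure spaces}, Comment. Math. Helv. \textbf{82} (2007), 805--828.

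\bibitem{R2012} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. \textbf{263} (2012), 896--924.

\bibitem{R2013} T.~Rajala, \emph{Improved geodesics for the reduced curvature-dimension condition in branching metric spaces}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 3043--3056.

\bibitem{RS} T.~Rajala and K.-T.~Sturm, \emph{Non-branching geodesics and optimal maps in strong $CD(K,\infty)$-spaces}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 831--846.

\bibitem{Strassen} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Vil} C.~Villani, \emph{Optimal transport. Old and new}, Grundlehren der mathematischen Wissenschaften 338, Springer, 2009.

\end{thebibliography}

\end{document}
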